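\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hq}{\hat q}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Sharp Error Estimates for Optimal Stopping]{Sharp Error Estimates for Monte Carlo Algorithms for Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal stopping, Longstaff-Schwartz algorithm, error propagation, statistical learning, Vapnik-Chervonenkis classes, lower bounds.}

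\begin{abstract}
We determine the worst-case error of the Longstaff-Schwartz algorithm up to universal constants. For horizon $T$, $n$ sample paths, payoffs in $[0,1]$, and bounded convex approximation spaces of VC-dimension $d$ and approximation error $a$, it is $\min\{1,(2/\sqrt3)^T(a+\sqrt{d/n})\}$. Without convexity the exact base is $2$ and a logarithmic factor appears. For every fixed look-ahead parameter we identify the growth rate as the best constant in a deterministic inequality. An aggregation step reduces the growth to linear for arbitrary bounded VC-classes. These results sharpen the estimates of Egloff (2005) and Zanger (2020) for bounded payoffs.
\end{abstract}

\maketitle

\section{Introduction}

Regression on simulated paths is the standard method for pricing Bermudan options on many underlyings. Egloff (2005) analyzed it as a backward sequence of learning problems. His dynamic look-ahead algorithm has the Tsitsiklis-Van Roy and the Longstaff-Schwartz algorithm as its two extreme cases. For the latter, his main estimate bounds the root mean square error by about $4^T$ times the sum of an approximation error and a sample error of order $\sqrt{\log(n)/n}$. Later work removed many of his hypotheses but kept an exponential factor. To our knowledge it has not been decided whether this factor comes from the algorithm or from the proofs.

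We show that it comes from the algorithm, and we compute it. For convex approximation spaces the Longstaff-Schwartz error grows in the worst case by the factor $2/\sqrt3\approx1.155$ per exercise date, and the logarithm in the sample error is unnecessary. The upper and lower bounds agree up to universal constants for all horizons, dimensions, sample sizes and approximation errors. We also find the exact order for nonconvex spaces and characterize the growth rate for every fixed look-ahead parameter. Finally we give a modified algorithm which needs no convexity and whose error is linear in $T$.

The method is to study error propagation path by path. After the martingale part of the value process is removed, the error of the cash flow obeys a deterministic recursion. A least-squares step adds one quadratic constraint to this recursion. If a weighted sum of these constraints has a fixed sign along every path, we obtain an upper bound. If it has not, a violating path can be turned into a stopping problem on which the algorithm fails.

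Section \ref{sec:back} surveys earlier work and lists our tools. Section \ref{sec:review} recalls optimal stopping. Section \ref{sec:learn} describes the algorithm and introduces its stability constants. The results are stated and discussed in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Error Estimates for Regression Algorithms}

The two basic algorithms are due to Longstaff and Schwartz (2001) and Tsitsiklis and Van Roy (2001). The latter authors observed that exact orthogonal projections do not amplify the approximation errors in their one-step scheme. Cl\'ement, Lamberton and Protter (2002) proved convergence of the Longstaff-Schwartz algorithm for a fixed basis. Egloff (2005) gave finite-sample estimates for bounded convex VC-classes, and Egloff, Kohler and Todorovic (2007) treated data-dependent parameters.

The most general estimates we know are those of Zanger (2009, 2013, 2018, 2020). He removed convexity and closedness. In the last paper he also allowed unbounded classes, payoffs in $L_p$ and approximate minimizers, with one set of paths used at all dates. His sample error has order $\sqrt{\log(n)/n}$, and his overall bounds are exponential in $T$. His propagation inequality bounds the error by a sum of regression residuals. This does not give a polynomial bound, because each residual refers to the estimated stopping rule and so contains the errors made at later dates. Bayer, Redmann and Schoenmakers (2021) avoid the logarithm by changing the regression step, with a base larger than $2$. The bound of Doriguello et al.\ (2021) has the factor $5^T$.

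The lower bounds we know concern other parameters. Glasserman and Yu (2004) and Gerhold (2011) relate the number of paths to the degree of a polynomial basis. Belomestny (2011) finds optimal rates in $n$ under a margin condition.

\subsection{Basic Notations}

The law of the process is $P$, with expectation $E$ and $L_2$-norm $\|\ \|_2$. The empirical measure of $n$ independent paths is $P_n$, and $\ip{\ }{\ }$, $\|\ \|_n$ are the inner product and norm of $L_2(P_n)$. Expectation over the sample is $\EE$. The letters $c,C$ denote positive universal constants, and $x^\pm=\max(\pm x,0)$.

A class $\mathcal G$ shatters $x_1,\dots,x_k$ if, for some thresholds $y_i$, the vectors $(1_{\{g(x_i)>y_i\}})_{i\le k}$, $g\in\mathcal G$, exhaust $\{0,1\}^k$. The largest such $k$ is $\vc(\mathcal G)$. A subset of a $d$-dimensional affine space has VC-dimension at most $d$. We write $N(\eps,S)$ for the least size of an $\eps$-net of $S$, contained in $S$, for the norm $\|\ \|_n$. Throughout $1\le d\le n$ and
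\[
\rho_n=\sqrt{d/n},\qquad \bar\rho_n=\sqrt{d\log(en/d)/n}.
\]
As usual we assume that empirical minima are attained, and that the minimizers and suprema below are measurable.

\subsection{Probabilistic Tools}

Let $\sigma_1,\dots,\sigma_n$ be independent random signs. Besides symmetrization and the Paley-Zygmund and Efron-Stein inequalities, we use the following results.

\begin{enumerate}
\item[(T1)] A class of $[0,1]$-valued functions with VC-dimension at most $d$ contains an $\eps$-net in $L_1(Q)$ of size at most $e(d+1)(2e/\eps)^d\le(30/\eps)^d$, for every probability measure $Q$ and $0<\eps\le1$ (Haussler 1995).
\item[(T2)] If $\|s\|_n\le R$ on $S\subset\mathbb R^n$, then
\[
\Big(E_\sigma\sup_{s\in S}\ip{\sigma}{s}^2\Big)^{1/2}\le Cn^{-1/2}\int_0^R\sqrt{\log 2N(\eps,S)}\,d\eps
\]
(Dudley's bound; van der Vaart and Wellner 1996, Section 2.2).
\item[(T3)] If $\psi$ is $\Lambda$-Lipschitz, then for any function $A$ on $S$
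\[
E_\sigma\sup_{s\in S}\Big(A(s)+\sum_i\sigma_i\psi(s_i)\Big)\le E_\sigma\sup_{s\in S}\Big(A(s)+\Lambda\sum_i\sigma_is_i\Big)
\]
(Meir and Zhang 2003).
\item[(T4)] The uniform distance between an empirical distribution function and the true one exceeds $\eps$ with probability at most $2e^{-2n\eps^2}$ (Massart 1990).
\end{enumerate}

\section{Review of Discrete Time Optimal Stopping}\label{sec:review}

Let $(X_t)_{t=0,\dots,T}$ be a Markov process in $\mathbb R^m$, with $X_0$ possibly random. Let $f_t$ be payoff functions with values in $[0,1]$. Other bounded payoffs are covered by scaling. The value function $v_t$ and the continuation value $q_t$ are given by $v_T=q_T=f_T$ and
\[
q_t(x)=E[v_{t+1}(X_{t+1})\mid X_t=x],\qquad v_t=\max(f_t,q_t).
\]
A function with index $t$ is always evaluated at $X_t$.

Every $h=(h_0,\dots,h_T)$ with $h_T=f_T$ defines stopping rules $\tau_t(h)=\min\{s\ge t\mid h_s\le f_s\}$. The rules $\tau_t(q)$ are optimal. For $0\le w\le T-t-1$ and $\tau=\tau_{t+1}(h)$, Egloff's cash flow function is
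\[
\vartheta_{t+1:w}(h)=f_\tau1_{\{\tau\le t+w+1\}}+h_{t+w+1}1_{\{\tau>t+w+1\}} .
\]

\section{The Recursive Learning Problem and Its Stability}\label{sec:learn}

\subsection{Dynamic Look-Ahead Algorithm}

Fix approximation spaces $\cH_t$ of square integrable functions and a look-ahead function $0\le w(t)\le T-t-1$. Let $\cH$ be the set of all $h$ with $h_t\in\cH_t$ for $t<T$ and $h_T=f_T$. The algorithm sets $\hq_T=f_T$ and then, with the same $n$ paths at every date,
\begin{equation}\label{eq:erm}
\hq_t\in\argmin_{h\in\cH_t}\|h-\vartheta_{t+1:w(t)}(\hq)\|_n,\qquad t=T-1,\dots,0.
\end{equation}
For $w\in\{0,1,\dots,\infty\}$, \emph{constant look-ahead} $w$ means $w(t)=\min(w,T-t-1)$. The Tsitsiklis-Van Roy algorithm is $w=0$ and the Longstaff-Schwartz algorithm is $w=\infty$.

\subsection{Stability Constants}

Let $(u_t,g_t)_{t=0,\dots,T}$ be real numbers with $u_T=g_T=0$. In the application $u_t=q_t-h_t$ is the estimation error and $g_t=q_t-f_t$ is the advantage of continuing, both along one path. Put
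\begin{equation}\label{eq:rec}
\begin{gathered}
\chi_t=1_{\{u_t<g_t\}},\qquad r_t=(1-\chi_t)g_t^++\chi_tg_t^-,\\
D_t^0=u_t,\qquad D_{t-1}^k=r_t+\chi_tD_t^{k-1}\quad(1\le k\le T-t+1),
\end{gathered}
\end{equation}
and $D_t=D_t^{w(t)+1}$. Thus $\chi_t$ is the decision to continue and $r_t$ is the loss it causes. From the definitions,
\begin{equation}\label{eq:r}
0\le r_t\le(1-\chi_t)u_t^++\chi_tu_t^- .
\end{equation}
The weaker bound $r_t\le|u_t|$ underlies the earlier analyses, starting with Cl\'ement et al.\ (2002). We shall need the signs.

\begin{defn}
A number $\gamma\ge1$ is a \emph{stability constant} of the look-ahead function if
\begin{equation}\label{eq:stab}
\sum_{t=0}^{T-1}\gamma^tu_t(u_t-D_t)\ge0\qquad\text{for all sequences }(u,g).
\end{equation}
We let $\gamma_w$ be the smallest number which is a stability constant of constant look-ahead $w$ for all $T$.
\end{defn}

In the language of Willems (1972), \eqref{eq:stab} is a dissipation inequality.

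\begin{prop}\label{prop:gamma}
\begin{enumerate}
\item[(i)] The stability constants of a look-ahead function form a closed half-line. It always contains $\gamma_*=(9+\sqrt{17})/8<1.641$.
\item[(ii)] $\gamma_0=1$ and $\gamma_\infty=4/3$.
\item[(iii)] $\gamma_w\ge5/4$ for $w\ge1$, $\gamma_w>4/3$ for $4\le w<\infty$, and $\gamma_w\to4/3$ as $w\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof} See Section \ref{sec:pfgamma}. \end{proof}

\section{Main Results}\label{sec:main}

We refer to the following conditions, each required for all $t<T$.
\begin{enumerate}
\item[$(\mathbf H_1)$] $\cH_t$ is convex.
\item[$(\mathbf H_2)$] $\vc(\cH_t)\le d$.
\item[$(\mathbf H_3)$] The functions in $\cH_t$ take values in $[-1,1]$.
\end{enumerate}
The approximation error and the overall error of an estimator $h_t$ are
\[
a_t=\inf_{h\in\cH_t}\|h-q_t\|_2,\qquad \err(h_t)=\big(\EE\|h_t-q_t\|_2^2\big)^{1/2}.
\]

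\subsection{Error Estimate and Consistency}

\begin{thm}\label{thm:upper}
Assume $(\mathbf H_1)$ and $(\mathbf H_2)$. Let $\gamma$ be a stability constant of the look-ahead function and
\[
B_t=\sum_{s=t}^{T-1}\gamma^{(s-t)/2}\big(a_s+(w(s)+1)^2\rho_n\big).
\]
If $(\mathbf H_3)$ holds, then $\err(\hq_t)\le CB_t$. Without $(\mathbf H_3)$, the truncation $[\hq_t]$ of $\hq_t$ to $[0,1]$ satisfies $\err([\hq_t])\le C(B_t+\bar\rho_n)$.
\end{thm}

\begin{proof} See Section \ref{sec:pfupper}. \end{proof}

Since $\gamma_*$ is always admissible, the base is below $1.281$ for every look-ahead function. The second statement covers ordinary least squares on linear spaces. There the logarithm enters once and is not multiplied by the exponential factor. The theorem also removes the logarithm from the consistency condition in Theorem 5.1 of Egloff (2005).

\begin{cor}
Let the payoffs be nonnegative and only square integrable. Apply \eqref{eq:erm} to $\min(f,\beta_n)$, with convex spaces bounded by $\beta_n$, of VC-dimension at most $d_n$, and with approximation errors tending to zero. If $\beta_n\to\infty$ and $d_n\beta_n^2/n\to0$, then $\err(\hq_t)\to0$.
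\end{cor}

\begin{proof}
Truncation changes $q_t$ in $L_2$ by at most $\sum_{s>t}\|(f_s-\beta_n)^+\|_2\to0$. Divide by $\beta_n$ and apply Theorem \ref{thm:upper}.
\end{proof}

\subsection{Worst-Case Error and Sample Complexity}

For $a\ge0$ let $R_w=R_w(T,d,n,a)$ be the supremum of $\err(\hq_0)$ under constant look-ahead $w$. The supremum is over all processes, payoffs and spaces which satisfy $(\mathbf H_1)$--$(\mathbf H_3)$ and $\max_ta_t\le a$. The following theorem is our principal result.

\begin{thm}\label{thm:LS}
For all $T\ge1$, $1\le d\le n$ and $a\ge0$, the Longstaff-Schwartz algorithm satisfies
\[
c\min\Big\{1,\Big(\frac2{\sqrt3}\Big)^{T}(a+\rho_n)\Big\}\le R_\infty\le C\min\Big\{1,\Big(\frac2{\sqrt3}\Big)^{T}(a+\rho_n)\Big\}.
\]
The same bounds hold for the supremum of the expected loss $\EE\big[Ev_0-Ef_{\tau_0(\hq)}\big]$ of the computed stopping rule.
\end{thm}

\begin{proof} See Sections \ref{sec:pfupper} and \ref{sec:pflower}. \end{proof}

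In particular, for $a=0$ and $\eps\le c$, the number of paths needed to guarantee error $\eps$ has exact order $(4/3)^Td/\eps^2$. The base does not improve for the classical linear form of the algorithm.

\begin{prop}\label{prop:linear}
Let $1<\gamma<4/3$. There are $c_\gamma>0$ and $n_\gamma$ such that for all $T$ and $n\ge n_\gamma$ the following holds. For some stopping problem and some linear spaces $\cH_t$ of dimension at most two, which contain the constants and $q_t$, the Longstaff-Schwartz algorithm has $\err([\hq_0])\ge c_\gamma\min\{1,\gamma^{T/2}n^{-1/2}\}$.
\end{prop}

For the other constant look-ahead parameters the exact growth rate is $\sqrt{\gamma_w}$.

\begin{thm}\label{thm:w}
We have $R_0\le CT(a+\rho_n)$. If $1\le w<\infty$ and $1<\gamma<\gamma_w$, there is $c_{w,\gamma}>0$ such that for all $T,d,n,a$
\[
c_{w,\gamma}\min\{1,\gamma^{T/2}(a+\rho_n)\}\le R_w\le C\min\{1,\gamma_w^{T/2}(a+\rho_n)\}.
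\]
\end{thm}

Both statements are proved in Sections \ref{sec:pfupper} and \ref{sec:pflower}.

\subsection{Nonconvex Approximation Spaces}

\begin{thm}\label{thm:nonconvex}
Assume only $(\mathbf H_2)$ and $(\mathbf H_3)$. For every look-ahead function
\[
\err(\hq_t)\le C\sum_{s=t}^{T-1}2^{s-t}\big(a_s+(w(s)+1)^2\bar\rho_n\big).
\]
Moreover, for every look-ahead function, the supremum of $\err(\hq_0)$ over all such problems with $\max_ta_t\le a$ lies between $c$ and $C$ times $\min\{1,2^T(a+\bar\rho_n)\}$.
\end{thm}

\begin{proof} See Sections \ref{sec:pfupper} and \ref{sec:pflower}. \end{proof}

For the Longstaff-Schwartz algorithm the upper bound is close to Zanger's analysis. The new points are the range of look-ahead functions and the matching lower bound.

Without convexity, then, even $w=0$ is unstable. This can be repaired by the $Q$-aggregation procedure of Rigollet (2012) and Dai, Rigollet and Zhang (2012), used with a weight that depends on the horizon. For a finitely supported probability measure $\pi$ on $\cH_t$ write $h_\pi=\int h\,d\pi$. Set $\tilde q_T=f_T$ and $\tilde q_t=h_\pi$, where $\pi$ minimizes
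\begin{equation}\label{eq:agg}
\|h_\pi-\max(f_{t+1},\tilde q_{t+1})\|_n^2+\frac1T\int\|h-h_\pi\|_n^2\,d\pi(h).
\end{equation}
Let $\check q_t$ be a point of $\cH_t$ nearest to $\tilde q_t$ in $\|\ \|_n$.

\begin{thm}\label{thm:agg}
Under $(\mathbf H_2)$ and $(\mathbf H_3)$, $\ \err(\check q_t)\le CT\big(\max_{s\ge t}a_s+\bar\rho_n\big)$.
\end{thm}

\begin{proof} See Section \ref{sec:pfupper}. \end{proof}

\subsection{Discussion and Remarks}

Theorem 5.3 of Egloff (2005), in the arXiv version, states for fixed $w$ a bound that does not depend on $T$. Theorem \ref{thm:w} with $a=0$ shows that no such bound holds for $w\ge1$. The recursion in his Proposition 6.1 has to be followed up to the horizon, not only for $w+1$ steps. This does not affect his results for fixed $T$ or for maximal look-ahead. By Proposition \ref{prop:gamma}, the rate is not even monotone in $w$: a finite look-ahead $w\ge4$ is strictly worse than the full one.

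Our lower bounds use approximation spaces that are adapted to the payoff in an unfavorable way. They show that a polynomial bound for the Longstaff-Schwartz algorithm needs further assumptions. They do not predict its behavior in a given model with a standard basis.

Some questions remain open. We have no closed form for $\gamma_w$ when $1\le w<\infty$. We do not claim that the power of $T$ is optimal in the bound for $R_0$ or in Theorem \ref{thm:agg}. Nor do we address the cost of minimizing \eqref{eq:agg}.

\section{Proofs}\label{sec:proofs}

We first bound the error in the empirical norm by deterministic arguments. Next we estimate the noise terms and pass to $\|\ \|_2$. This passage is made only once, so its constants do not affect the base. The lower bounds and the evaluation of the stability constants follow.

\subsection{Error Decomposition}

For any $h$ with $h_T=f_T$, apply \eqref{eq:rec} along the path with $u_t=q_t-h_t$ and $g_t=q_t-f_t$. Then $\chi_t=1_{\{h_t>f_t\}}$. Let $\Delta_s=v_s-q_{s-1}\in[-1,1]$ be the martingale increments of the value process, and
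\[
M_t(h)=\sum_{s=t+1}^{t+w(t)+1}\chi_{t+1}\cdots\chi_{s-1}\,\Delta_s .
\]

\begin{lem}\label{lem:dec}
We have $\vartheta_{t+1:w(t)}(h)=q_t-D_t+M_t(h)$. For fixed $h$, $E[M_t(h)\mid X_t]=0$.
\end{lem}

\begin{proof}
Put $\vartheta_{t+1:-1}=h_t=q_t-D_t^0$. Then $\vartheta_{s:k}=(1-\chi_s)f_s+\chi_s\vartheta_{s+1:k-1}$ and $(1-\chi_s)f_s+\chi_sq_s=v_s-r_s$. Hence
\begin{equation}\label{eq:step}
\vartheta_{s:k}=v_s-r_s+\chi_s(\vartheta_{s+1:k-1}-q_s).
\end{equation}
Subtract $q_{s-1}$ and use induction on $k$. The second claim holds because $E[\Delta_s\mid X_0,\dots,X_{s-1}]=0$.
\end{proof}

\begin{lem}\label{lem:dim}
Under $(\mathbf H_1)$ and $(\mathbf H_2)$, the linear span $\mathcal E_t$ of $\cH_t-\cH_t$ has dimension at most $d$.
\end{lem}

\begin{proof}
Let $h^0,\dots,h^k\in\cH_t$ be affinely independent. There are $k$ points at which their vectors of values are affinely independent in $\mathbb R^k$. By convexity the vectors of values of $\cH_t$ at these points fill a cube. So the points are shattered, and $k\le d$.
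\end{proof}

From now on $u_t$, $D_t$, $M_t$ refer to $h=\hq$ unless stated otherwise. Fix a nonrandom $h_t^\circ\in\cH_t$ such that $z_t=q_t-h_t^\circ$ satisfies $\|z_t\|_2\le a_t+\rho_n$. Note that $\hq_t-h_t^\circ=z_t-u_t$ and $\EE\|z_t\|_n^2=\|z_t\|_2^2$. The noise is measured by
\[
\xi_t=\sup_{h\in\cH}\ \sup_{\phi\in\mathcal E_t,\ \|\phi\|_n\le1}|\ip{M_t(h)}{\phi}|,\qquad
\bar\xi_t=\sup_{h\in\cH}\ \sup_{\phi\in\cH_t-h_t^\circ}\frac{|\ip{M_t(h)}{\phi}|}{\|\phi\|_n+\rho_n}.
\]

\begin{prop}\label{prop:convex}
Assume $(\mathbf H_1)$, let $\gamma$ be a stability constant, and put $e_s=\|z_s\|_n+\xi_s$. Then for every sample
\[
\|u_t\|_n\le9\sum_{s=t}^{T-1}\gamma^{(s-t)/2}e_s .
\]
\end{prop}

\begin{proof}
Consider one date and drop its index. Since $\hq$ is the projection of $\vartheta$ on a convex set, $\ip{\vartheta-\hq}{\hq-h^\circ}\ge0$. By Lemma \ref{lem:dec}, $\vartheta-\hq=u-D+M$. Therefore
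\[
\ip{u-D}{u-z}\le\ip{M}{z-u}\le\xi\|u-z\|_n .
\]
Adding $\ip{D-z}{u-z}$ to both sides gives $\|u-z\|_n\le\|D\|_n+e$. Thus $\|u\|_n\le\|D\|_n+2e$, and
\begin{equation}\label{eq:constraint}
\ip{u}{u-D}\le\xi\|u-z\|_n+\|z\|_n\|u-D\|_n\le2e(\|D\|_n+e).
\end{equation}

The number $D_s$ depends only on the entries of $(u,g)$ after time $s$. So in \eqref{eq:stab} we may replace $u_s$ by $D_s/2$ and all earlier $u_k$ by zero. This yields, on every path,
\[
\gamma^sD_s^2\le4\sum_{k>s}\gamma^ku_k(u_k-D_k).
\]
Average over the sample and insert \eqref{eq:constraint}. With $A=\max_{s\ge t}\gamma^{s/2}\|D_s\|_n$ and $\Sigma=\sum_{k>t}\gamma^{k/2}e_k$ we get $A^2\le8A\Sigma+8\Sigma^2$. Hence $A\le9\Sigma$, and the claim follows from $\|u_t\|_n\le\|D_t\|_n+2e_t$.
\end{proof}

To treat all look-ahead functions at once, let $I_t$ be the smallest interval containing $0,D_t^1,\dots,D_t^{T-t}$, and let $S_t$ be its length. Note that $S_{T-1}=0$.

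\begin{lem}\label{lem:osc}
For every sequence $(u,g)$ and $0\le t<T$, $\ S_{t-1}\le S_t+\dist(u_t,I_t)$.
\end{lem}

\begin{proof}
The right side is the length of the smallest interval $J$ containing $I_t$ and $u_t$. We use \eqref{eq:r}. If $\chi_t=0$, all $D_{t-1}^k$ with $k\ge1$ equal $r_t\in[0,u_t^+]\subset J$. If $\chi_t=1$, they lie in $r_t+J$. So does $0$, because $-r_t\in[-u_t^-,0]\subset J$.
\end{proof}

\begin{prop}\label{prop:nonconvex}
For arbitrary spaces, with $\bar e_s=\|z_s\|_n+3\bar\xi_s+\rho_n$,
\[
\|u_t\|_n\le\sum_{s=t}^{T-1}2^{s-t}\bar e_s .
\]
\end{prop}

\begin{proof}
Let $x=\|u_t-D_t\|_n$ and $y=\|z_t-D_t\|_n$. Comparing $\hq_t$ with $h_t^\circ$ in \eqref{eq:erm} gives
\[
x^2\le y^2+2\ip{M_t}{z_t-u_t}\le y^2+2\bar\xi_t(x+y+\rho_n).
\]
Thus $(x-\bar\xi_t)^2\le(y+\bar\xi_t)^2+2\bar\xi_t\rho_n$, and $x\le y+3\bar\xi_t+\rho_n\le\|S_t\|_n+\bar e_t$. Since $D_t\in I_t$, Lemma \ref{lem:osc} shows that both $S_{t-1}$ and $|u_t|$ are at most $S_t+|u_t-D_t|$. So both have empirical norm at most $2\|S_t\|_n+\bar e_t$. Iterate from $S_{T-1}=0$.
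\end{proof}

\subsection{Covering Number Bounds}

\begin{lem}\label{lem:noise}
Let $L=w(t)+1$. Under $(\mathbf H_1)$ and $(\mathbf H_2)$, $\EE\xi_t^2\le CL^4\rho_n^2$. Under $(\mathbf H_2)$ and $(\mathbf H_3)$, $\EE\bar\xi_t^2\le CL^4\bar\rho_n^2$.
\end{lem}

\begin{proof}
Condition on the states of the $n$ paths at time $t$. Both quantities then have the form $\sup|\ip{M_t(h)}{\phi}|$, where $h\in\cH$ and $\phi$ ranges over a fixed subset $\Phi$ of the unit ball. Moreover
\[
N(\eps,\Phi)\le(A/\eps^2)^d,\qquad0<\eps\le1 .
\]
For $\xi_t$ this holds with $A=3$ by Lemma \ref{lem:dim}. For $\bar\xi_t$ it holds with $A=480n/d$ by (T1), because $\phi\mapsto\phi/(\|\phi\|_n+\rho_n)$ is $2/\rho_n$-Lipschitz.

The paths are conditionally independent, and by Lemma \ref{lem:dec} each summand is conditionally centered. By symmetrization it suffices to bound $E_\sigma\sup_{s\in S}\ip{\sigma}{s}^2$ for a given sample, where $S=\{M_t(h)\phi\mid h\in\cH,\ \phi\in\Phi\}$. Since $|M_t(h)|\le L$, the set $S$ lies in the ball of radius $L$.

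Take an $\eps$-net of $\Phi$. For each $\phi$ in this net consider the measure $Q=\phi^2P_n$, which has mass at most one. For $t<s<t+L$ the class $\{1_{\{h_s>f_s\}}\mid h_s\in\cH_s\}$ has VC-dimension at most $d$. By (T1) it has an $\eps^2/L$-net in $L_1(Q)$ of size at most $(30L/\eps^2)^d$. So every $h$ has a representative $h'$ in the product of these nets such that $M_t(h)=M_t(h')$ outside a set of $Q$-measure $\eps^2$. If $\|\phi'-\phi\|_n\le\eps$, then
\[
\|M_t(h)\phi'-M_t(h')\phi\|_n\le L\eps+2L\eps .
\]
Consequently $\log N(3L\eps,S)\le CL^2d\log(A/\eps^2)$. Now (T2) gives the bound $CL^4d\log(A)/n$.
\end{proof}

Choosing the net of stopping decisions after $\phi$ is what avoids a logarithm in the convex case. The next lemma uses the offset symmetrization of Liang, Rakhlin and Sridharan (2015).

\begin{lem}\label{lem:norms}
Let $\mathcal K$ be a class of functions bounded by $2$, and let $W=\sup_{\phi\in\mathcal K}(\|\phi\|_2^2-2\|\phi\|_n^2)$. If $\mathcal K$ lies in a linear space of dimension $d$, then $\EE W\le C\rho_n^2$. If $\vc(\mathcal K)\le d$, then $\EE W\le C\bar\rho_n^2$.
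\end{lem}

\begin{proof}
With an independent copy $P_n'$ of $P_n$,
\[
\EE W\le\EE\sup_\phi\big(\tfrac32(P_n'-P_n)\phi^2-\tfrac12(P_n'+P_n)\phi^2\big)\le\EE\sup_\phi\big(3\ip{\sigma}{\phi^2}-\|\phi\|_n^2\big).
\]
By (T3) this is at most $\EE\sup_\phi\Psi(\phi)$, where $\Psi(\phi)=12\ip{\sigma}{\phi}-\|\phi\|_n^2$. On a linear space the supremum equals $36\|\Pi\sigma\|_n^2$, with $\Pi$ the orthogonal projection. Its mean is at most $36d/n$.

In the second case pass to a $4d/n$-net in $L_1(P_n)$, of size at most $(30n/d)^d$. This changes the supremum by at most $64d/n$. For each $\phi$ we have $E_\sigma\exp(n\Psi(\phi)/72)\le1$. So the maximum over the net has mean at most $72d\log(30n/d)/n$.
\end{proof}

\subsection{Proof of the Upper Bounds}\label{sec:pfupper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Proposition \ref{prop:convex}, Lemma \ref{lem:noise} and Minkowski's inequality give $\EE\|u_t\|_n^2\le CB_t^2$. Under $(\mathbf H_3)$ apply the first part of Lemma \ref{lem:norms} to $\cH_t-h_t^\circ\subset\mathcal E_t$:
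\[
\EE\|\hq_t-h_t^\circ\|_2^2\le2\EE\|z_t-u_t\|_n^2+C\rho_n^2\le CB_t^2 .
\]
Since $\|z_t\|_2\le B_t$, the first claim follows. For the second, apply the second part of Lemma \ref{lem:norms} to $\{[h]-q_t\mid h\in\cH_t\}$. Truncation does not increase the VC-dimension, and $|[\hq_t]-q_t|\le|u_t|$.
\end{proof}

\begin{proof}[Upper bounds in Theorems \ref{thm:LS}, \ref{thm:w} and \ref{thm:nonconvex}]
We have $w(s)+1\le T-s$, and $\sum_{j\ge1}j^2\gamma^{-j/2}\le C$ for $\gamma\ge5/4$. So Theorem \ref{thm:upper} and Proposition \ref{prop:gamma} give
\[
\err(\hq_t)\le C\gamma_w^{(T-t)/2}(a+\rho_n),\qquad1\le w\le\infty .
\]
For $w=0$ they give $CT(a+\rho_n)$. Also $\err(\hq_t)\le2$ trivially.

For fixed $h$, \eqref{eq:step} and Lemma \ref{lem:dec} show that
\begin{equation}\label{eq:loss}
Ev_0-Ef_{\tau_0(h)}=E[r_0+\chi_0D_0^T]\le\sum_{t<T}\|u_t\|_2 .
\end{equation}
Summing the geometric series bounds the expected loss.

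The upper bounds in Theorem \ref{thm:nonconvex} follow in the same way from Proposition \ref{prop:nonconvex}, Lemma \ref{lem:noise}, and Lemma \ref{lem:norms} for $\cH_t-q_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agg}]
Apply Lemma \ref{lem:dec} to $h=\tilde q$ with $w=0$, so that $\vartheta=\max(f_{t+1},\tilde q_{t+1})$. Here $M_t=\Delta_{t+1}$ does not depend on $h$, and $|D_t|\le|u_{t+1}|$ by \eqref{eq:r}.

Let $\nu=1/T$, $\phi=\tilde q_t-h_t^\circ=z_t-u_t$, and $V=\int\|h-\tilde q_t\|_n^2\,d\pi$ for the minimizing $\pi$. The objective \eqref{eq:agg} equals $(1-\nu)\|h_\pi-\vartheta\|_n^2+\nu\int\|h-\vartheta\|_n^2\,d\pi$. Its derivative towards the point mass at $h_t^\circ$ is nonnegative, that is,
\[
2\ip{\vartheta-\tilde q_t}{\phi}+\nu\|\phi\|_n^2-\nu V\ge0 .
\]
Now $\vartheta-\tilde q_t=z_t-D_t-\phi+M_t$, and
\[
\ip{M_t}{\phi}=\int\ip{M_t}{h-h_t^\circ}\,d\pi\le\bar\xi_t\big(\|\phi\|_n+\sqrt V+\rho_n\big).
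\]
With $p=\|u_{t+1}\|_n+\|z_t\|_n+\bar\xi_t$ and $2\bar\xi_t\sqrt V\le\nu V+T\bar\xi_t^2$ we obtain
\[
(2-\nu)\|\phi\|_n^2\le2p\|\phi\|_n+T\bar\xi_t^2+2\bar\xi_t\rho_n .
\]
Put $\kappa=(1-\nu/2)^{-1}$. From $2p\|\phi\|_n\le\kappa p^2+\|\phi\|_n^2/\kappa$ we get $\|\phi\|_n^2\le\kappa^2(p^2+T\bar\xi_t^2+2\bar\xi_t\rho_n)$. Two applications of $(x+y)^2\le(1+\nu)x^2+(1+T)y^2$ give
\[
\|u_t\|_n^2\le\kappa^2(1+\nu)^2\|u_{t+1}\|_n^2+CT\big(\|z_t\|_n^2+\bar\xi_t^2+\rho_n^2\big).
\]
Since $\kappa^{2T}(1+\nu)^{2T}\le4e^2$, iteration and Lemma \ref{lem:noise} yield
\[
\EE\|u_t\|_n^2\le CT\sum_{s=t}^{T-1}(a_s^2+\bar\rho_n^2).
\]
Finally $\|\check q_t-q_t\|_n\le2\|u_t\|_n+\|z_t\|_n$, and Lemma \ref{lem:norms} applies to $\cH_t-q_t$.
\end{proof}

\subsection{Proof of the Lower Bounds}\label{sec:pflower}

The first regression will create a small error, and the later ones will amplify it. Let $Y$ be uniform on $\{0,1\}$ and $\zeta=\frac12-Y$.

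\begin{lem}\label{lem:seed}
There are a variable $Z$ independent of $Y$ and a class $\mathcal G$ of functions of $Z$ with the following properties. The class satisfies $(\mathbf H_1)$--$(\mathbf H_3)$ and has distance at most $a$ from the constant $\frac12$. With probability at least $c$, every minimizer of $\|h-Y\|_n$ over $\mathcal G$ is at most $\frac12-\delta_0$ everywhere, where
\[
\delta_0=c\min\{1,a+\rho_n\}\le\tfrac14 .
\]
If $(\mathbf H_1)$ is dropped, $\rho_n$ can be replaced by $\bar\rho_n$.
\end{lem}

\begin{proof}
It suffices to reach each of the orders $\min(a,1)$, $\rho_n$, $\bar\rho_n$ separately. For the first, let $\mathcal G$ consist of the constant $\frac12-\min(a,\frac14)$.

For the second, let $Z$ be uniform on $\{1,\dots,d\}$, $\psi_k=1_{\{Z=k\}}+1/d$, $b=10^{-3}\rho_n$, and
\[
\mathcal G=\Big\{\tfrac12-\sum_k\theta_k\psi_k\ \Big|\ \theta\in[0,b]^d\Big\}.
\]
Since $\sum_k\theta_k\psi_k\le2b$, the derivative of the squared empirical risk in $\theta_k$ is at most $4bP_n\psi_k-2P_n(\psi_k\zeta)$. The sum $nP_n(\psi_k\zeta)$ is symmetric and has variance $s^2\ge n/(4d)\ge\frac14$. Its fourth moment is at most $s^2+3s^4\le7s^4$, because $|\psi_k\zeta|\le1$. By the Paley-Zygmund inequality, $P_n(\psi_k\zeta)\ge1/(4\sqrt{nd})$ with probability at least $0.04$. By Markov's inequality, $P_n\psi_k>100/d$ with probability at most $0.02$.

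So with probability at least $0.02$ the derivative is negative on the whole cube, which forces $\theta_k=b$. With probability at least $0.01$ this happens for at least $d/100$ indices. Then $\sum_k\theta_k\psi_k\ge b/100$ everywhere.

For the third order we may assume $n/d\ge512^2$, since otherwise $\bar\rho_n\le C\rho_n$. Let $k\ge1$ be the largest integer with $64^k\le\frac18\sqrt{n/d}$. Put $J=\lfloor n/k\rfloor$ and $\rho=\sqrt{dk/n}$, so that $c\bar\rho_n\le\rho\le1$. Let $Z$ be uniform on $\{1,\dots,J\}$ and
\[
\mathcal G=\{\tfrac12\}\cup\big\{\tfrac12-\tfrac{\rho}{20}-\tfrac141_{\{Z\in A\}}\ \big|\ |A|\le d\big\}.
\]
If a shattered set has a threshold of at least $\frac12-\frac\rho{20}$, only the constant $\frac12$ can exceed it, and the set is a single point. Otherwise the set is contained in one of the sets $A$. Thus $\vc(\mathcal G)\le d$.

Call a value of $Z$ good if it occurs exactly $k$ times in the sample, always with $Y=0$. The number $\Gamma$ of good values has mean
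\[
J\binom nk(2J)^{-k}(1-1/J)^{n-k}\ge\frac n{2k}\,2^{-k}16^{-k}\ge n64^{-k}\ge8\sqrt{nd}.
\]
Changing one observation changes $\Gamma$ by at most $2$, so its variance is at most $2n$ by the Efron-Stein inequality. By Chebyshev's inequality, with probability at least $1-\frac2{49}-\frac14$ we have $\Gamma\ge d$ and $|P_n\zeta|\le n^{-1/2}\le\rho$. Let $A$ consist of $d$ good values, so that $P_n(Z\in A)=\rho^2$. The squared empirical risk of the corresponding function, minus that of $\frac12$, is at most $\rho^2(\frac1{400}+\frac1{10}-\frac18)<0$. Hence $\frac12$ is not a minimizer.
\end{proof}

The next lemma realizes a prescribed error sequence. Let $0<\delta\le\delta_0$, and let $U$ be a random variable independent of $(Z,Y)$. Let $(u_t,g_t)$ now be given functions of $U$ with
\begin{equation}\label{eq:size}
u_T=g_T=0,\quad u_{T-1}=g_{T-1}=\delta,\quad|u_t|,|g_t|\le\tfrac14,\quad\sum_tg_t^-\le\tfrac14 ,
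\end{equation}
and define $D_t$ by \eqref{eq:rec}. Consider the process $X_t=(U,Z)$ for $t<T$, $X_T=(Y,0)$, with payoffs $f_T=Y$ and
\[
f_t=q_t-g_t\in[0,1],\qquad q_t=\tfrac12+\sum_{t<s<T}g_s^-\qquad(t<T).
\]
By backward induction these $q_t$ are the continuation values. Take $\cH_{T-1}=\mathcal G$. For $t\le T-2$ let $\cH_t$ be the segment from $q_t$ to $q_t-u_t$. In the nonconvex case take only its two endpoints. These spaces contain $q_t$ and have VC-dimension at most one.

\begin{lem}\label{lem:real}
Suppose that the event of Lemma \ref{lem:seed} occurs and that, for all $t\le T-2$,
\begin{equation}\label{eq:gain}
\ip{u_t}{D_t}\ge\|u_t\|_n^2>0,\qquad\text{respectively}\qquad2\ip{u_t}{D_t}>\|u_t\|_n^2
\end{equation}
in the nonconvex case. Then $\hq_{T-1}\le q_{T-1}-\delta$ and $\hq_t=q_t-u_t$ for all $t\le T-2$.
\end{lem}

\begin{proof}
On that event the rule stops at time $T-1$ in every state, with $r_{T-1}=\delta$. As $\Delta_s=0$ for $s<T$, it follows that $M_t=0$ for $t\le T-2$. If the claim holds after time $t$, the cash flow at time $t$ is $q_t-D_t$ by Lemma \ref{lem:dec}. So \eqref{eq:erm} minimizes $\|\alpha u_t-D_t\|_n$ over $\alpha\in[0,1]$, respectively $\alpha\in\{0,1\}$. By \eqref{eq:gain} the unique minimizer is $\alpha=1$.
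\end{proof}

Condition \eqref{eq:gain} involves only the sampled values of $U$, so it is independent of the event of Lemma \ref{lem:seed}. The choice $u_t=g_t=\delta_0$ for all $t<T$ always satisfies it. This bounds the error and the expected loss from below by $c\delta_0$. Since $\delta_0\ge cn^{-1/2}$, that bound suffices whenever $T$ or $n$ is bounded by a constant.

\begin{proof}[Lower bound in Theorem \ref{thm:LS}]
Assume $T\ge2$ and $n\ge528^2$, and let $\gamma=\frac43-44n^{-1/2}\ge\frac54$. Let $U$ be uniform on $[0,1)$. The function $y\mapsto E\,4^{\lceil y-U\rceil}$ on $[0,\infty)$ is continuous and strictly increasing. It equals $1$ at $0$ and is multiplied by $4$ when $y$ increases by $1$. So there are $0=y_0<y_1<\cdots$ with $y_{j+1}-y_j<1$ such that
\[
F_j=2^{\lceil y_j-U\rceil}\qquad\text{satisfies}\qquad EF_j^2=\gamma^j .
\]
Each $F_j$ has at most one jump, and $\frac12\gamma^{j/2}\le F_j\le2\gamma^{j/2}$. We have $F_{j+1}=2F_j$ on an event $A_j$ and $F_{j+1}=F_j$ elsewhere. Hence $E[F_j^21_{A_j}]=(\gamma-1)\gamma^j/3$.

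Put $\delta=\min\{\delta_0,\gamma^{-T/2}/16\}$. For $t=T-2-j\ge0$ define
\[
g_t=2\delta F_j,\qquad u_t=2\delta F_j\ \text{ on }A_j,\qquad u_t=\tfrac12\delta F_j\ \text{ elsewhere}.
\]
Then \eqref{eq:size} holds. On $A_j$ the rule stops with $r_t=2\delta F_j$, and elsewhere it continues with $r_t=0$. By induction $D_t=\delta F_j$. Therefore
\begin{equation}\label{eq:margin}
u_t(D_t-u_t)=\delta^2F_j^2\big(\tfrac14-\tfrac941_{A_j}\big),\qquad E[u_t(D_t-u_t)]=\delta^2\gamma^j\big(1-\tfrac34\gamma\big),
\end{equation}
and $1-\frac34\gamma=33n^{-1/2}$.

As a function of $U$, $u_t(D_t-u_t)$ is a step function with at most two jumps, bounded by $8\delta^2\gamma^j$. So its total variation is at most $32\delta^2\gamma^j$. By (T4), with probability at least $\frac12$ the empirical distribution function of $U$ is within $n^{-1/2}$ of the uniform one. On this event \eqref{eq:gain} holds for all $t$ simultaneously.

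By Lemma \ref{lem:real}, with probability at least $c$ the error at time $0$ is $\|u_0\|_2\ge c\delta\gamma^{T/2}$. By \eqref{eq:loss} the loss is then $\delta EF_{T-1}\ge c\delta\gamma^{T/2}$. This gives the lower bound $c\min\{1,\gamma^{T/2}\delta_0\}$ for both quantities. If $T\le\sqrt n$, then $\gamma^T\ge c(4/3)^T$. If $T>\sqrt n$, then $\gamma^{T/2}\delta_0\ge c(5/4)^{\sqrt n/2}n^{-1/2}\ge c$. In both cases the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Construct $u_t,g_t,D_t$ as in the preceding proof, with the given $\gamma$ and with $\delta=\min\{n^{-1/2}/4,\gamma^{-T/2}/16\}$. Let $\iota$ be an independent indicator variable with small mean $p$. Take $X_t=(\iota,U)$ for $t<T$, and
\[
f_T=Y,\qquad f_{T-1}=\tfrac12-\iota\delta,\qquad f_t=\iota(\tfrac12-g_t)\quad(t\le T-2).
\]
Then $q_t=\frac12$ for $t<T$. Let $\cH_{T-1}$ be the constants, and let $\cH_t$ be spanned by $1$ and $\iota u_t$ for $t\le T-2$.

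By the Paley-Zygmund inequality, $\hq_{T-1}=P_nY\le\frac12-\delta$ with probability at least $0.04$. Then all paths stop at $T-1$. For $n$ large in terms of $p$, an independent event of probability at least $\frac12$ ensures that $0<P_n\iota\le2p$ and that the empirical distribution function of $U$ on $\{\iota=1\}$ is within $p$ of the uniform one.

Suppose that the cash flow at time $t=T-2-j$ is $\frac12-\iota D_t$, as it is for $j=0$. After division by $\delta\gamma^{j/2}$, the functions $u_t$ and $D_t$ have values in $[\frac14,4]$ and at most two jumps. So the normal equations give, with a universal implied constant,
\[
\tfrac12-\hq_t=\alpha\,\iota u_t+O(p)\,\delta\gamma^{j/2},\qquad\alpha=E[u_tD_t]/E[u_t^2].
\]
By \eqref{eq:margin} and $D_t\le2u_t$ we have $1+\frac1{16}(1-\frac34\gamma)\le\alpha\le2$. Choose $p$ small in terms of $\gamma$. Then $\frac12-\hq_t\ge g_t$ on $A_j\cap\{\iota=1\}$, $\frac12-\hq_t<g_t$ on the rest of $\{\iota=1\}$, and $\hq_t>0$ on $\{\iota=0\}$. The rule therefore stops exactly on $A_j\cap\{\iota=1\}$, and the next cash flow is $\frac12-\iota D_{t-1}$. By induction $\frac12-[\hq_0]\ge c\delta\gamma^{T/2}$ on $\{\iota=1\}$.
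\end{proof}

\begin{proof}[Lower bound in Theorem \ref{thm:w}]
Since $\gamma<\gamma_w$, some sequence $(u_i^*,g_i^*)_{i=0,\dots,\ell}$ with horizon $\ell$ violates \eqref{eq:stab}. Put $y_i=\gamma^iu_i^*(D_i^*-u_i^*)$ for $i<\ell$ and $y_\ell=0$. Then $\eta=\sum y_i>0$. Let $K=\sum|y_i|$. Primed constants depend only on $w$, $\gamma$ and this sequence. We may assume $T\ge\ell+2$ and $n\ge C'$.

Let $U$ be uniform on $\{0,\dots,\ell+1\}$, and set
\[
\delta=\min\{\delta_0,c'\gamma^{-T/2}\},\qquad\mu^2=\delta^2\gamma^T(4\gamma)^{-\ell-1}/K .
\]
On $\{U=k\}$ with $k\le\ell$ we run shifted copies of the violating sequence. Write $t=b+i$ with $b\equiv k\bmod(\ell+1)$ and $0\le i\le\ell$. For $t\le T-2$ put
\[
(u_t,g_t)=\mu\gamma^{-b/2}(u_i^*,g_i^*)\quad\text{if }b+\ell\le T-2,\qquad(u_t,g_t)=(0,0)\quad\text{otherwise}.
\]
Each copy ends with the entry $(0,0)$, at which $\chi=r=0$. So the copies do not interact, and $u_t(D_t-u_t)$ equals $\mu^2\gamma^{-t}y_i$ in the first case and $0$ in the second. On $\{U=\ell+1\}$ put $u_t=g_t=2^{t+1-T}\delta$. There $u_t(D_t-u_t)=4^{t+1-T}\delta^2$. As $\gamma>1$, \eqref{eq:size} holds if $c'$ is small.

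With probability at least $\frac12$, all empirical frequencies of $U$ have relative error at most $\eta/(2K)\le\frac12$. For fixed $t$, the index $i$ takes each value once as $k$ varies. If $t\le T-2-\ell$, all copies are present and
\[
(\ell+2)\ip{u_t}{D_t-u_t}\ge\mu^2\gamma^{-t}\eta/2>0 .
\]
For the remaining $t\le T-2$ the left side is at least $\frac124^{-\ell}\delta^2-\frac32\mu^2\gamma^{-t}K\ge(\frac12-\frac38)4^{-\ell}\delta^2>0$. So \eqref{eq:gain} holds. Finally
\[
\|u_0\|_2^2\ge\frac{\mu^2}{\ell+2}\sum_i\gamma^i(u_i^*)^2\ge c''\delta^2\gamma^T,
\]
and Lemma \ref{lem:real} completes the proof.
\end{proof}

\begin{proof}[Lower bound in Theorem \ref{thm:nonconvex}]
Use the nonconvex case of Lemma \ref{lem:seed} and $\delta=\min\{\delta_0,2^{-T-1}\}$. Take the constants $u_{T-j}=g_{T-j}=2^{j-2}(1+1/j)\delta$ for $1\le j\le T$. The rule stops at every date. Hence $D_t=u_{t+1}>u_t/2$ for $t\le T-2$, whatever the look-ahead function. So \eqref{eq:size} and \eqref{eq:gain} hold, and $u_0\ge2^{T-2}\delta$.
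\end{proof}

\subsection{Proof of Proposition \ref{prop:gamma}}\label{sec:pfgamma}

\emph{Part (i).} The set of stability constants is clearly closed. If \eqref{eq:stab} holds, then all tails of the sum are nonnegative, as we see by setting the early $u_t$ to zero. Summation by parts then gives \eqref{eq:stab} for every larger $\gamma$.

Let $\kappa=(\sqrt{17}-1)/8$, so that $\gamma_*\kappa=\kappa+\frac14=\kappa/(1-\kappa)$. We claim
\begin{equation}\label{eq:lyap}
\kappa S_{t-1}^2+u_t(D_t-u_t)\le\gamma_*\kappa S_t^2 .
\end{equation}
If $u_t\in I_t$, then $S_{t-1}\le S_t$ by Lemma \ref{lem:osc}, and $u_t(D_t-u_t)\le D_t^2/4\le S_t^2/4$. Otherwise let $x=\dist(u_t,I_t)$. Since $0,D_t\in I_t$, we have $u_t(D_t-u_t)\le-x^2$. The left side of \eqref{eq:lyap} is then at most $\kappa(S_t+x)^2-x^2\le\kappa S_t^2/(1-\kappa)$. This proves the claim. Multiply \eqref{eq:lyap} by $\gamma_*^t$ and sum, using $S_{T-1}=0$.

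\emph{Part (ii).} For $w=0$ we have $|D_t|\le|u_{t+1}|$, and \eqref{eq:stab} with $\gamma=1$ follows from the Cauchy-Schwarz inequality.

For $w=\infty$ write $G_t=D_t^{T-t}\ge0$. By \eqref{eq:r}, $0\le G_{t-1}\le\max(G_t,u_t,G_t-u_t)$. The expression $G^2-u(G-u)-\frac34y^2$ equals $(G/2-u)^2$ for $y=G$, $(G-u/2)^2$ for $y=u$, and $(G+u)^2/4$ for $y=G-u$. Hence
\[
\tfrac34G_{t-1}^2+u_t(G_t-u_t)\le G_t^2 .
\]
Since $G_{T-1}=0$, summation gives
\begin{equation}\label{eq:LSstab}
\sum_{t=0}^{T-1}\gamma^tu_t(u_t-G_t)\ge\big(\tfrac34\gamma-1\big)\sum_{t=0}^{T-1}\gamma^tG_t^2 .
\end{equation}
So $\gamma_\infty\le4/3$.

In the examples that follow we shift the time index freely and write $\Lambda=\sum_t\gamma^tu_t(D_t-u_t)$. A sequence with $\Lambda>0$ violates \eqref{eq:stab}. For $w=\infty$ take $u_t=g_t=2^{-t}$ for $0\le t\le k$, and $(u_t,g_t)=(\frac12,1)$ for $-k\le t<0$. As $k\to\infty$,
\[
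\Lambda\to\frac1{4(\gamma-1)}-\frac2{4-\gamma},
\]
which is positive for $1<\gamma<4/3$. Thus $\gamma_\infty=4/3$.

\emph{Part (iii).} Let $w\ge1$ and $T$ be odd. Take $u_t=g_t=\gamma^{-t/2}$ for even $t$, and $(u_t,g_t)=(u_{t+1}/2,u_{t+1})$ for odd $t<T$. The rule stops at the even dates, and $\Lambda=\frac{T-1}2\big(\frac5{4\gamma}-1\big)-1$. This is positive for $\gamma<5/4$ and large $T$.

Next let $4\le w<\infty$, $\gamma=4/3$ and $b=(3/4)^{w+1}$. Define a sequence on $-5K\le t\le w+2$, ending with $(0,0)$, by
\[
(u_t,g_t)=\begin{cases}
(b,1),&t=w+1,\\
(-2^{-t},-(1-\eps)2^{-t}),&1\le t\le w,\\
(2^{k+1},2^{k+1}),&t=-5k,\ k\ge0,\\
(2^k,2^{k+1}),&-5k-5<t<-5k,\ k\ge0 .
\end{cases}
\]
In the limit $\eps\downarrow0$ we have $D_{w+1}=0$, $D_t=2^{-t}-2^{-w}$ for $1\le t\le w$, and $D_0=1-2^{-w}+b$. Since $w+1\ge5$, also $D_t=2^{k+1}$ for $-5k-5\le t<-5k$. The dates $t=w+1$, $1\le t\le w$ and $t=0$ contribute to $\Lambda$, respectively,
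\[
-b,\qquad-1+2^{1-w}-3^{-w},\qquad-2-2^{1-w}+2b .
\]
The block $-5k-5\le t<-5k$ contributes $3(1-\theta)\theta^k$, where $\theta=4(3/4)^5<1$. So $\Lambda$ tends to $b-3^{-w}>0$ as $\eps\downarrow0$ and $K\to\infty$. Hence $4/3$ is not a stability constant for large $T$, and $\gamma_w>4/3$ by part (i).

Finally fix $\gamma>4/3$. From $u^2\le2u(u-G)+G^2$ and \eqref{eq:LSstab},
\[
\sum_t\gamma^tu_t^2\le\Big(2+\frac4{3\gamma-4}\Big)\sum_t\gamma^tu_t(u_t-G_t).
\]
By \eqref{eq:rec} and \eqref{eq:r}, $|D_t-G_t|\le\sum_{s>t+w}|u_s|$. The Cauchy-Schwarz inequality therefore gives
\[
\sum_t\gamma^t|u_t|\,|D_t-G_t|\le\frac{\gamma^{-(w+1)/2}}{1-\gamma^{-1/2}}\sum_t\gamma^tu_t^2 .
\]
Together, the last two bounds imply \eqref{eq:stab} for all $T$ once $w$ is large. Thus $\gamma_w\to4/3$. \hfill\qed

\end{document}
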